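\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\CVaR}{\mathrm{CVaR}}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\title{Bellman-Closed Statistics over Finite Reward Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite family of statistics of the discounted return is \emph{Bellman closed} if dynamic programming can update it exactly. Rowland et al.\ asked which families have this property. They showed that, among expectations of fixed functions, only the moments do. Their theorem lets the rewards range over all real numbers, and it can fail when the rewards come from a fixed finite set.

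We determine, for every finite reward alphabet and every discount factor $\gamma$, when the moments are the only closed families among all weakly continuous statistics, linear or not. This happens exactly when every interior target value has infinitely many residuals, that is, values that the rest of a run may be required to attain. We also characterize the thresholds whose expected excess can be computed exactly.

For the rewards $\{-1,0,1\}$ the criterion reads: $\gamma>1/2$ and $1/\gamma$ is not a Pisot number. For the rewards $\{0,1\}$ and rational or transcendental $\gamma$ it reads: $\gamma>(\sqrt5-1)/2$. For $\gamma\ge0.87$ it holds for every alphabet with at least two rewards.
\end{abstract}

\section{Introduction}

\subparagraph*{Discounted returns and Bellman closedness}
The return of a run with rewards $r_0r_1r_2\cdots$ is $Z=\sum_{i\ge0}r_i\gamma^i$, where $\gamma\in(0,1)$ is the discount factor. In a Markov chain, the mean of $Z$ at a state is determined by the means at the successor states. The same holds for the first $k$ moments taken together~\cite{Sobel}, but not for the median. Distributional reinforcement learning represents the law of $Z$ by finitely many statistics, called a \emph{sketch}~\cite{BDR}. It therefore matters which sketches can be updated without error.

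Rowland, Dadashi, Kumar, Munos, Bellemare and Dabney~\cite{Rowland} raised this question and called such sketches \emph{Bellman closed}. They proved that a closed sketch made of \emph{linear} statistics $\E[h(Z)]$ carries the same information as finitely many moments. Cho et al.~\cite{Cho} point out that this leaves the nonlinear statistics open, and treat those that have unbiased estimators.

\subparagraph*{The closedness problem for a finite alphabet}
The proof in~\cite{Rowland} varies the reward over $\R$ and applies the classification of finite-dimensional translation-invariant function spaces. In many models, however, the rewards lie in a fixed finite set such as $\{0,1\}$ or $\{-1,0,1\}$, and the conclusion may then fail. For example, take the rewards $\{-1,0,1\}$ and $\gamma=1/2$, so that $|Z|\le2$. Write $x_+=\max(x,0)$. For $r=-1,0,1$, the quantity $(r+Z/2)_+$ equals $0$, $Z_+/2$ and $1+Z/2$, respectively. Hence the sketch $(\E[Z],\E[Z_+])$ is closed.

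\begin{problem}[Closedness over a finite alphabet]\label{prob}~\\
{\bf Given:} a finite set of rewards $\Sigma\subset\R$ and a discount factor $\gamma\in(0,1)$.\\
{\bf Determine:} whether every continuous sketch that is Bellman closed for the Markov chains with rewards in $\Sigma$ is equivalent to finitely many moments.
\end{problem}

We know of no earlier treatment of this form of the question, even for linear statistics. Some regularity has to be assumed: a whole distribution can be encoded in one real number, and such an encoding is trivially closed. We assume continuity under weak convergence.

Theorem~\ref{thm:main} answers Problem~\ref{prob} with an exact criterion. If a run is to have return $t$ and its first reward is $r$, the rest of the run must have return $(t-r)/\gamma$. Iterating gives the \emph{residuals} of $t$. We prove that a closed sketch other than the moments exists if and only if some target inside the range of returns has only finitely many residuals inside that range.

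The proof has two parts. First, a continuous closed sketch is a function of finitely many linear statistics whose span is invariant under the substitutions $x\mapsto r+\gamma x$. Second, if all residual sets are infinite, such a span contains only polynomials. For this we magnify a function around the return of a periodic run. The residuals of that return provide an accumulating family of translates, which takes the place of the missing continuum of rewards. Levitzki's theorem on semigroups of nilpotent matrices then passes from periodic runs to all runs.

\subparagraph*{Thresholds and risk measures}
The first part needs no hypothesis on residuals, only that the possible returns fill an interval. In that case we show that $\E[(Z-t)_+]$ is determined by a continuous closed sketch exactly when $t$ has finitely many residuals. The conditional value at risk is never determined by one.

\subparagraph*{Consecutive integer rewards}
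For $\Sigma=\{0,\dots,M\}$ we turn the criterion into an arithmetic condition on $\gamma$. For even $M$ this covers every $\gamma$. For odd $M$ it covers every $\gamma$ except for some inverses of non-Pisot algebraic integers. The answer is not monotone in $\gamma$. With the rewards $\{-1,0,1\}$, only moments are closed at $\gamma=0.61$ and at $\gamma=0.62$, while other closed sketches exist at $\gamma=(\sqrt5-1)/2$.

\subparagraph*{More related work}
Marthe, Garivier and Vernade~\cite{Marthe} study exact evaluation and optimization of statistics without discounting. The maximum and minimum of the support are closed~\cite{Cho}, but are not weakly continuous.

Residuals are the ``gaps'' of Boker, Henzinger and Otop~\cite{BHO} and the required suffix sums of Bertrand et al.~\cite{BGRRV}. We use the characterization of $\omega$-regularity in~\cite{BGRRV} to restate our result on thresholds in terms of automata. For binary expansions, finite-dimensional invariant spaces are the spaces of functions computed by weighted automata~\cite{CK}. Smooth distribution functions of this kind are polynomials~\cite{KR}; our rigidity theorem assumes no smoothness.

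Several techniques are borrowed. The passage from mixtures to a weak$^*$-closed set of differences follows the expected multi-utility theorem of Dubra, Maccheroni and Ok~\cite{DMO}. Deriving a differential equation from translates is classical~\cite{AK,Engert}. Section~\ref{sec:int} uses arguments from the theory of expansions in non-integer bases~\cite{Baker,Bandt,EJK,EK,Schmidt} and a theorem of Feng~\cite{Feng}, which builds on work of Akiyama and Komornik~\cite{AkKo}.

\section{Preliminaries}

\subparagraph*{Words and residuals}
Fix $\gamma\in(0,1)$ and a finite alphabet $\Sigma\subset\R$ with least element $\rmin$ and greatest element $\rmax>\rmin$. All returns lie in
\[
K:=\Big[\frac{\rmin}{1-\gamma},\frac{\rmax}{1-\gamma}\Big],
\]
whose interior we denote by $K^\circ$. For a word $w=w_0\cdots w_{n-1}\in\Sigma^*$ put
\[
b_w(x):=\sum_{i<n}w_i\gamma^i+\gamma^nx .
\]
Then $b_{uv}=b_u\circ b_v$, $b_w(K)\subseteq K$ and $b_w(K^\circ)\subseteq K^\circ$. The pair $(\Sigma,\gamma)$ is \emph{covering} if $K=\bigcup_{r\in\Sigma}b_r(K)$. The set of \emph{residuals} of $t\in K^\circ$ is
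\[
\Res(t):=\{b_w^{-1}(t)\mid w\in\Sigma^*\}\cap K^\circ .
\]
It contains $t$. The words $w$ with $b_w^{-1}(t)\in K^\circ$ form a prefix-closed set.

\subparagraph*{Markov chains and sketches}
Let $\PP$ be the space of Borel probability measures on $K$. It is compact in the topology of weak convergence. We write $b_w\mu$ for the image of a measure $\mu$ under $b_w$. A finite Markov chain over $\Sigma$ has a state set $S$, transition probabilities $P(s,s')$ and rewards $\ell(s,s')\in\Sigma$. Its \emph{distributional Bellman operator} acts on $\eta\in\PP^S$ by
\[
(\mathcal T\eta)(s):=\sum_{s'\in S}P(s,s')\,b_{\ell(s,s')}\eta(s').
\]
A \emph{sketch} is a map $\psi\colon\PP\to\R^m$. Following~\cite{BDR,Rowland}, it is \emph{(Bellman) closed} if, for every finite Markov chain over $\Sigma$, the values $\psi((\mathcal T\eta)(s))$ are functions of the tuple $(\psi(\eta(s')))_{s'\in S}$.

Write $\mu\sim\nu$ for $\psi(\mu)=\psi(\nu)$. By considering a state with $n$ successors, one sees that closedness is equivalent to the following property. For all $r_1,\dots,r_n\in\Sigma$ and all probability vectors $(p_1,\dots,p_n)$,
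\begin{equation}\label{eq:closed}
\mu_i\sim\nu_i\ \text{ for all } i
\quad\Longrightarrow\quad
\sum_ip_i\,b_{r_i}\mu_i\sim\sum_ip_i\,b_{r_i}\nu_i .
\end{equation}
A statistic $f\colon\PP\to\R$ is \emph{determined by} $\psi$ if $\mu\sim\nu$ implies $f(\mu)=f(\nu)$.

Two measures \emph{agree on} a set of functions if they give each of these functions the same integral. Let $\Pi_k$ be the space of polynomials of degree at most $k$. The sketch $\psi$ is \emph{equivalent to the first $k$ moments} if $\mu\sim\nu$ holds exactly when $\mu$ and $\nu$ agree on $\Pi_k$. Every such sketch is closed, by the binomial theorem.

\subparagraph*{Invariant spaces}
For $h\in L^1(K)$ let $T_wh:=h\circ b_w\in L^1(K)$, so that $T_{uv}=T_vT_u$. A subspace $V\subseteq L^1(K)$ is \emph{invariant} if $T_rV\subseteq V$ for all $r\in\Sigma$. Functions that are equal almost everywhere are identified. An \emph{exponential polynomial} is a finite sum $\sum_zq_z(x)e^{zx}$ over distinct $z\in\mathbb C$, with nonzero polynomials $q_z$. The numbers $z$ are its \emph{frequencies}. They are determined by its restriction to any nondegenerate interval.

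We use three classical facts. For the third, see~\cite[Section~2.1]{RR}.

\begin{proposition}\label{prop:facts}~
\begin{enumerate}
\item (Brouwer) No continuous map from a nonempty open subset of $\R^{m+1}$ to $\R^m$ is injective.
\item (Krein--\v Smulian) A subspace of the dual of a Banach space is weak$^*$-closed if its intersection with a closed ball of positive radius about $0$ is weak$^*$-closed.
\item (Levitzki) In a semigroup of nilpotent linear operators on a space of finite dimension $D\ge1$, every product of $D$ elements is zero.
\end{enumerate}
\end{proposition}

\section{The closedness problem for a finite alphabet}

Our main result identifies the only possible source of closed sketches other than the moments.

\begin{theorem}[Resolution of the closedness problem]\label{thm:main}
Let $\Sigma\subset\R$ be finite with at least two elements, and let $\gamma\in(0,1)$. The following are equivalent.
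\begin{enumerate}
\item[(a)] Every continuous closed sketch $\psi\colon\PP\to\R^m$ is equivalent to the first $k$ moments, for some $0\le k\le m$.
\item[(b)] Every finite-dimensional invariant subspace of $L^1(K)$ consists of polynomials.
\item[(c)] The set $\Res(t)$ is infinite for every $t\in K^\circ$.
\end{enumerate}
\end{theorem}

We call $(\Sigma,\gamma)$ \emph{rigid} if these conditions hold. The proof rests on two results. The first reduces nonlinear sketches to linear ones.

\begin{theorem}\label{thm:linear}
Let $(\Sigma,\gamma)$ be covering and let $\psi\colon\PP\to\R^m$ be a continuous closed sketch. There is a finite-dimensional invariant space $V\subseteq C(K)$, containing the constants, such that:
\begin{enumerate}
\item if $\mu,\nu\in\PP$ agree on $V$, then $\mu\sim\nu$;
\item if $\mu\sim\nu$, then $\mu$ and $\nu$ agree on $T_rV$ for every $r\in\Sigma$;
\item $\dim T_rV\le m+1$ for every $r\in\Sigma$.
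\end{enumerate}
\end{theorem}

The second classifies the invariant spaces under condition~(c).

\begin{theorem}\label{thm:poly}
Suppose that $\Res(t)$ is infinite for every $t\in K^\circ$. Then every nonzero finite-dimensional invariant subspace of $L^1(K)$ equals $\Pi_k$ for some $k\ge0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:linear} and~\ref{thm:poly}]
Assume (c). Theorem~\ref{thm:poly} gives (b). The pair $(\Sigma,\gamma)$ is covering, since a point $t\in K$ outside all the $b_r(K)$ would be interior and would have $\Res(t)=\{t\}$. Given $\psi$, take $V$ from Theorem~\ref{thm:linear}. Then $V=\Pi_k$ for some $k$, and hence $T_rV=\Pi_k$. The three items of Theorem~\ref{thm:linear} now give (a).

Conversely, suppose that $\Res(t)$ is finite for some $t\in K^\circ$. Let $V_t$ be spanned by $1$, $x$ and the functions $(x-y)_+$ for $y\in\Res(t)$. For every word $w$,
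\begin{equation}\label{eq:hinge}
(b_w(x)-y)_+=\gamma^{|w|}\,\big(x-b_w^{-1}(y)\big)_+ .
\end{equation}
If $b_w^{-1}(y)\notin K^\circ$, the right-hand side is affine on $K$. So $V_t$ is invariant, and (b) fails.

The integrals of a basis of $V_t$ form a continuous sketch. It is closed because $V_t$ is invariant. Suppose it were equivalent to the first $k$ moments. Every signed measure annihilating $\Pi_k$ is a multiple of a difference of two probability measures that agree on $\Pi_k$, so it would annihilate $(x-t)_+$. This would put $(x-t)_+$ in $\Pi_k$, which is false. So (a) fails.
\end{proof}

We prove Theorem~\ref{thm:linear} in Section~\ref{sec:linear} and Theorem~\ref{thm:poly} in Section~\ref{sec:poly}. Section~\ref{sec:risk} gives consequences that hold also for non-rigid pairs.

\subsection{Closed sketches factor through invariant spaces}\label{sec:linear}

Let $(\Sigma,\gamma)$ be covering, and let $\psi$ be continuous and closed. We study the directions in which $\psi$ is constant everywhere. Let $N$ be the set of finite signed measures $d$ on $K$ such that $d(K)=0$ and
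\[
\sigma\sim\sigma'\quad\text{whenever }\sigma,\sigma'\in\PP\text{ and }\sigma-\sigma'\in\R d .
\]
Call a pair $(\alpha,\alpha')\in\PP^2$ \emph{interchangeable} if
\[
p\alpha+(1-p)\rho\ \sim\ p\alpha'+(1-p)\rho
\qquad\text{for all }p\in[0,1]\text{ and }\rho\in\PP .
\]

\begin{lemma}\label{lem:inter}
A pair $(\alpha,\alpha')$ is interchangeable if and only if $\alpha-\alpha'\in N$.
\end{lemma}
\begin{proof}
If $\alpha-\alpha'\in N$, the pair is interchangeable by the definition of $N$. For the converse, let $\sigma,\sigma'\in\PP$ satisfy $\sigma-\sigma'=c(\alpha-\alpha')$. We may assume $c>0$. Fix $\varepsilon\in(0,1)$ and put
\[
\sigma_s:=(1-\varepsilon)\big((1-s)\sigma+s\sigma'\big)+\varepsilon\alpha
\qquad(0\le s\le1).
\]
Choose $n$ so large that $p:=(1-\varepsilon)c/n\le\varepsilon$. Let $s\in\{0,1/n,\dots,1-1/n\}$. Since $\sigma_s\ge p\alpha$, we can write $\sigma_s=p\alpha+(1-p)\rho$ with $\rho\in\PP$. Then $\sigma_{s+1/n}=p\alpha'+(1-p)\rho$, so $\sigma_s\sim\sigma_{s+1/n}$. It follows that $\sigma_0\sim\sigma_1$. Letting $\varepsilon\to0$ gives $\sigma\sim\sigma'$ by continuity.
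\end{proof}

\begin{lemma}\label{lem:subspace}
The set $N$ is a weak$^*$-closed subspace of $C(K)^*$.
\end{lemma}
\begin{proof}
The set $X\subseteq\PP^2$ of interchangeable pairs is closed, because $\psi$ is continuous. Hence it is compact. It is also convex, because the two components of a mixture can be replaced one after the other.

The signed measures of total mass $0$ and norm at most $2$ are exactly the differences of two elements of $\PP$. By Lemma~\ref{lem:inter},
\[
\{d\in N\mid\|d\|\le2\}=\{\alpha-\alpha'\mid(\alpha,\alpha')\in X\}.
\]
This set is therefore convex and weak$^*$-compact. As $N$ is closed under multiplication by real scalars, it is a subspace. Now apply Proposition~\ref{prop:facts}(2).
\end{proof}

\begin{lemma}\label{lem:step}
If $\mu\sim\nu$, then $b_r\mu-b_r\nu\in N$ for every $r\in\Sigma$.
\end{lemma}
\begin{proof}
Since the pair is covering, $K$ has a Borel partition $(K_a)_{a\in\Sigma}$ with $K_a\subseteq b_a(K)$. Restrict any $\rho\in\PP$ to these pieces, normalize, and pull back. This writes $\rho$ as a convex combination of measures $b_a\rho_a$ with $\rho_a\in\PP$. Hence~\eqref{eq:closed} gives
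\[
p\,b_r\mu+(1-p)\rho\sim p\,b_r\nu+(1-p)\rho
\]
for all $p$ and $\rho$. Lemma~\ref{lem:inter} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $V$ be the space of all $h\in C(K)$ that are annihilated by $N$. It contains the constants. By Lemma~\ref{lem:subspace} and the Hahn--Banach theorem, every signed measure that annihilates $V$ belongs to $N$. This proves item~1. Item~2 follows from Lemma~\ref{lem:step}.

Every $d\in N$ is a multiple of a difference $\mu-\nu$ with $\mu\sim\nu$. By item~2, $d$ annihilates $T_rV$. Thus $T_rV\subseteq V$.

Suppose that $\dim T_rV\ge m+2$. Choose linearly independent $g_0,\dots,g_{m+1}\in T_rV$, and points $x_0,\dots,x_{m+1}\in K$ for which the matrix $(g_j(x_i))$ is invertible. By item~2, $\psi$ is injective on the $(m+1)$-dimensional simplex of probability measures on these points. This contradicts Proposition~\ref{prop:facts}(1), and proves item~3.

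Finally, a function $h$ on $K$ is determined by the tuple $(T_rh)_{r\in\Sigma}$, since the pair is covering. So $\dim V\le|\Sigma|(m+1)$.
\end{proof}

\subsection{Infinite residual sets force polynomials}\label{sec:poly}

We now prove Theorem~\ref{thm:poly}. Assume that all residual sets are infinite. Let $V\subseteq L^1(K)$ be a nonzero finite-dimensional invariant space, and let $V_0$ be the subspace of polynomials in $V$. Then $V_0$ is invariant too, and we want to show that $V=V_0$. We begin with two ways to recognize elements of $V_0$.

\begin{lemma}\label{lem:freq}
Every exponential polynomial in $V$ belongs to $V_0$.
\end{lemma}
\begin{proof}
The exponential polynomials in $V$ form a finite-dimensional invariant space. So the set $F$ of all their frequencies is finite. The operator $T_r$ multiplies frequencies by $\gamma$, so $\gamma F\subseteq F$. Hence $F\subseteq\{0\}$.
\end{proof}

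\begin{lemma}[Accumulating translates]\label{lem:translates}
Let $H$ be locally integrable on $\R$, and let $s_1,s_2,\dots$ be distinct real numbers converging to $s$. Suppose that the restriction of $H(\cdot+s_i)$ to $K$ lies in $V$ for every $i$. Then $H$ is an exponential polynomial on $K^\circ+s$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a smooth function with compact support in $K^\circ$ such that $\int h\varphi\,dx=0$ for all $h\in V$. The function $z\mapsto\int H(x+z)\varphi(x)\,dx$ is smooth and vanishes at every $s_i$. By Rolle's theorem and continuity, it vanishes at $s$ together with all its derivatives.

Let $H_j$ be the $j$-th distributional derivative of $H(\cdot+s)$ on $K^\circ$. We have shown that $H_j$ vanishes on every test function on which a basis of $V$ vanishes. A linear functional that vanishes on the common kernel of finitely many functionals is a linear combination of them. So $H_j\in V$ for all $j\ge0$.

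In particular $H_0,\dots,H_{\dim V}$ are linearly dependent. Thus $H_0$ solves a nontrivial homogeneous linear differential equation with constant coefficients. All distributional solutions of such an equation on an interval are exponential polynomials.
\end{proof}

The translates will come from residuals. We need them to accumulate away from the endpoints of $K$, along words whose length is a multiple of a given period. The next lemma provides this. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:accum}
Let $t\in K^\circ$ have infinitely many residuals, and let $p\ge1$. Then the set
\[
\Res_p(t):=\{b_u^{-1}(t)\mid u\in\Sigma^*,\ p\text{ divides }|u|\}\cap K^\circ
\]
has an accumulation point in $K^\circ$.
\end{lemma}

Call a nonempty word \emph{inner} if it is neither a power of $\rmin$ nor a power of $\rmax$. The fixed point of $b_w$ is the return of the periodic run $www\cdots$. It lies in $K^\circ$ exactly when $w$ is inner.

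\begin{lemma}\label{lem:nil}
For every inner word $w$, the operator induced by $T_w$ on $V/V_0$ is nilpotent.
\end{lemma}
\begin{proof}
Let $p=|w|$ and let $t\in K^\circ$ be the fixed point of $b_w$. The decreasing sequence of spaces $T_w^nV$ stabilizes at a space $W$, on which $T_w$ is bijective. It suffices to show that $W\subseteq V_0$.

Let $h\in W$, and let $h_n\in W$ be the element with $T_w^nh_n=h$. The intervals $b_w^{-n}(K)$ increase with $n$. They exhaust $\R$ because $t$ is interior. Define
\[
H(x):=h_n\big(b_w^n(x)\big)\qquad\text{for }x\in b_w^{-n}(K).
\]
These definitions are consistent, since $T_wh_{n+1}=h_n$. So $H$ is a locally integrable extension of $h$ to $\R$.

Let $y\in\Res_p(t)$, say $y=b_u^{-1}(t)$ with $|u|=np$. Then
\[
b_u(x)=t+\gamma^{np}(x-y)=b_w^n(x+t-y).
\]
Consequently
\begin{equation}\label{eq:translate}
H(\cdot+t-y)\big|_K=T_uh_n\in V .
\end{equation}

By Lemma~\ref{lem:accum}, $\Res_p(t)$ has an accumulation point $y^*\in K^\circ$. By~\eqref{eq:translate} and Lemma~\ref{lem:translates}, $h$ is an exponential polynomial on
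\[
U:=K^\circ\cap(K^\circ+t-y^*).
\]
This is a neighbourhood of $t$, and it does not depend on $h$. So every element of $W$ is an exponential polynomial on $U$.

Choose $n$ with $b_w^n(K)\subseteq U$. Since $h_n\in W$, the function $h=h_n\circ b_w^n$ is an exponential polynomial on all of $K$. By Lemma~\ref{lem:freq}, $h\in V_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Suppose that $D:=\dim(V/V_0)\ge1$. A concatenation of inner words is inner. So the operators induced on $V/V_0$ by inner words form a semigroup. By Lemma~\ref{lem:nil} and Proposition~\ref{prop:facts}(3),
\begin{equation}\label{eq:kill}
T_uV\subseteq V_0\quad\text{whenever $u$ is a concatenation of $D$ inner words.}
\end{equation}

Let $x\in K^\circ$. The words $u$ with $b_u^{-1}(x)\in K^\circ$ form a finitely branching tree. It is infinite because $\Res(x)$ is. By K\H{o}nig's lemma it has an infinite branch $r_0r_1\cdots$. The residuals $x_n$ along this branch are bounded and satisfy $x_n=r_n+\gamma x_{n+1}$. Hence $x_n=\sum_{i\ge0}r_{n+i}\gamma^i$.

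As every $x_n$ lies in $K^\circ$, no suffix of the branch is constantly $\rmin$ or constantly $\rmax$. So every suffix begins with an inner word, and some prefix $u$ of the branch is a concatenation of $D$ inner words. By~\eqref{eq:kill}, every $h\in V$ is a polynomial on $b_u(K^\circ)$, which is a neighbourhood of $x$.

Thus every $h\in V$ is locally a polynomial on the interval $K^\circ$, and therefore a polynomial. This contradicts $D\ge1$. So $V=V_0$.

It remains to identify $V$. Each $T_r$ is injective on polynomials, hence bijective on $V$. For distinct $r,r'\in\Sigma$, the operator $T_rT_{r'}^{-1}$ maps $h$ to $h(\cdot+\delta)$, where $\delta=(r-r')/\gamma\ne0$. So $V$ is preserved by $h\mapsto h(\cdot+\delta)-h$. This map lowers the degree of a nonconstant polynomial by exactly one. If $k$ is the largest degree in $V$, then $V$ contains a polynomial of each degree $0,\dots,k$. Hence $V=\Pi_k$.
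\end{proof}

\subsection{Thresholds and risk measures}\label{sec:risk}

Theorem~\ref{thm:linear} also tells us which individual statistics can be computed with the help of finitely many auxiliary ones. In this subsection $(\Sigma,\gamma)$ is covering, but need not be rigid.

\begin{theorem}\label{thm:excess}
Let $t\in K^\circ$. The statistic $\mu\mapsto\int(x-t)_+\,d\mu$ is determined by some continuous closed sketch if and only if $\Res(t)$ is finite.
\end{theorem}
\begin{proof}
If $\Res(t)$ is finite, use the space $V_t$ from the proof of Theorem~\ref{thm:main}. Conversely, let $\psi$ determine the statistic, and take $V$ from Theorem~\ref{thm:linear}. By item~1, every signed measure annihilating $V$ annihilates $(x-t)_+$. So $(x-t)_+\in V$. By invariance and~\eqref{eq:hinge}, $(x-y)_+\in V$ for all $y\in\Res(t)$. These functions are linearly independent, as their corners are at distinct interior points. Hence $\Res(t)$ is finite.
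\end{proof}

\subparagraph*{Remark}
Suppose that $\Sigma\subset\Z$ and that $\gamma$ and $t$ are rational. Let $L_t$ be the language of infinite words with return $t$. By~\cite{BGRRV}, $L_t$ is $\omega$-regular exactly when each of its words has finitely many distinct suffix sums, and these sums then lie in one finite set. In the covering case, the suffix sums of words of $L_t$ that lie in $K^\circ$ are exactly the residuals of $t$. So the condition in Theorem~\ref{thm:excess} says that $L_t$ is $\omega$-regular.

\medskip
For $\tau\in(0,1)$, the \emph{conditional value at risk} $\CVaR_\tau(\mu)$ is the average of the quantile function of $\mu$ over $(0,\tau)$.

\begin{theorem}\label{thm:cvar}
For every $\tau\in(0,1)$, no continuous closed sketch determines $\CVaR_\tau$.
\end{theorem}
\begin{proof}
Let $\psi$ be such a sketch and take $V$ from Theorem~\ref{thm:linear}. The functions $(t-x)_+$ with $t\in K^\circ$ are linearly independent, so we can choose $t$ with $(t-x)_+\notin V$. This function and the elements of $V$ are continuous. Hence it does not lie in $V':=V+\R\mathbf 1_{x\le t}$ either. Let $g$ be its component orthogonal to $V'$ in $L^2(K)$. Then $g$ is bounded and $\int(t-x)_+\,g\,dx>0$.

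Take a probability density $f$ on $K$ that is bounded away from $0$ and gives mass $\tau$ to $\{x\le t\}$. For small $\varepsilon>0$, the function $f+\varepsilon g$ is another such density. The two measures agree on $V$, so $\psi$ does not distinguish them. For each of them,
\[
\CVaR_\tau(\mu)=t-\frac1\tau\int(t-x)_+\,d\mu ,
\]
and the two values differ.
\end{proof}

\section{Consecutive integer rewards}\label{sec:int}

We now evaluate condition~(c) for equally spaced rewards. An increasing affine change of the rewards conjugates the maps $b_r$, and so preserves rigidity. It is therefore enough to treat $\Sigma=\{0,\dots,M\}$. For example, $\{-1,0,1\}$ is the case $M=2$.

\subparagraph*{Preliminaries}
Put $\beta=1/\gamma$ and $R=M\beta/(\beta-1)$. Then $K=[0,R]$ and $b_r^{-1}(x)=\beta(x-r)$. The pair is covering exactly when $\beta\le M+1$. The reflection $x\mapsto R-x$, $r\mapsto M-r$ is a symmetry of the system. With $k=\lfloor M/2\rfloor$, the \emph{generalized golden ratio}~\cite{Baker} is
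\[
G(M):=\begin{cases}
k+1&\text{if }M=2k,\\[2pt]
\frac12\big(k+1+\sqrt{k^2+6k+5}\big)&\text{if }M=2k+1 .
\end{cases}
\]
For odd $M$, the inequality $\beta\ge G(M)$ is equivalent to $\beta^2\ge(k+1)(\beta+1)$.

A \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$. The integers $2,3,\dots$ are included. The smallest Pisot number is $1.3247\ldots$~\cite{Siegel}.

\begin{proposition}[Feng~\cite{Feng}]\label{prop:feng}
Let $k\ge1$ be an integer and let $\beta\in(1,k+1)$ not be a Pisot number. Then the values at $\beta$ of the polynomials with coefficients in $\{-k,\dots,k\}$ are dense in $\R$.
\end{proposition}

\subparagraph*{The rigid discount factors}

\begin{theorem}\label{thm:int}
Let $\Sigma=\{0,\dots,M\}$ with $M\ge1$, let $k=\lfloor M/2\rfloor$, and let $\beta=1/\gamma$.
\begin{enumerate}
\item If $\beta\ge G(M)$, or if $\beta$ is a Pisot number, then $(\Sigma,\gamma)$ is not rigid.
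\item If $\beta<G(M)$ and $\beta$ is not an algebraic integer, then $(\Sigma,\gamma)$ is rigid.
\item If $\beta<k+1$ and $\beta$ is not a Pisot number, then $(\Sigma,\gamma)$ is rigid.
\end{enumerate}
In particular, if $M$ is even, or if $\gamma$ is rational or transcendental, then $(\Sigma,\gamma)$ is rigid exactly when $\beta<G(M)$ and $\beta$ is not a Pisot number.
\end{theorem}

We need two lemmas. The first is the periodic case of a known fact: below $G(M)$ no interior point has a unique expansion~\cite{Baker,EJK}. Appendix~\ref{app} proves the form that we use.

\begin{lemma}\label{lem:cycle}
Let $B\subset K^\circ$ be finite and nonempty. Suppose that for each $x\in B$ exactly one $r\in\{0,\dots,M\}$ satisfies $\beta(x-r)\in K^\circ$, and that the resulting map $x\mapsto\beta(x-r)$ permutes $B$. Then $\beta\ge G(M)$.
\end{lemma}

The second splits each reward into two parts, a device used by Erd\H os and Komornik~\cite{EK}. One part follows the target and the other creates two nearby residuals.

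\begin{lemma}\label{lem:split}
Let $(\Sigma_1,\gamma)$ be any covering pair and let $\Sigma_2=\{0,\dots,k\}$. If $\beta=1/\gamma$ is less than $k+1$ and is not a Pisot number, then $(\Sigma_1+\Sigma_2,\gamma)$ is rigid.
\end{lemma}
\begin{proof}
Let $K_1$ and $K_2=[0,2c]$ be the intervals of returns of the two alphabets, so that $K=K_1+K_2$. Both pairs are covering. Fix $t\in K^\circ$ and $\delta\in(0,c)$. We find two distinct residuals of $t$ at distance less than $\delta$. As $\delta$ is arbitrarily small, this shows that $\Res(t)$ is infinite.

For $u,v\in\Sigma_2^n$, the difference $b_v^{-1}-b_u^{-1}$ is the constant
\[
e=\beta\sum_{i<n}(u_i-v_i)\beta^{n-1-i}.
\]
By Proposition~\ref{prop:feng}, we can choose $n$, $u$ and $v$ with $0<e<\delta$.

The set $K_2\cap(t-K_1)$ is a nondegenerate interval, because $t\in K^\circ$. Since $(\Sigma_2,\gamma)$ is covering, this interval contains $b_w(K_2)$ for some $w\in\Sigma_2^*$. Put $t_2:=b_{wu}(c)$ and $t_1:=t-t_2\in K_1$. Then
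\[
b_{wu}^{-1}(t_2)=c\qquad\text{and}\qquad b_{wv}^{-1}(t_2)=c+e .
\]
Since $(\Sigma_1,\gamma)$ is covering, there is a word $w'\in\Sigma_1^*$ of length $|w|+n$ with $y:=b_{w'}^{-1}(t_1)\in K_1$.

Add $w'$ letter by letter to $wu$ and to $wv$. The two resulting words over $\Sigma_1+\Sigma_2$ lead from $t$ to $y+c$ and to $y+c+e$. Both points lie in $K^\circ$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
\emph{Item 1.} We exhibit a finite residual set.

Let $M=2k$ and $\beta\ge k+1$, and take $t=R/2$. The values $b_r^{-1}(t)$ are $t+(k-r)\beta$. Since $\beta\ge R/2$, only $t$ itself lies in $K^\circ$. So $\Res(t)=\{t\}$.

Let $M=2k+1$ and $\beta\ge G(M)$, and take
\[
t_0=\frac{k+(k+1)\gamma}{1-\gamma^2},\qquad t_1=\frac{k+1+k\gamma}{1-\gamma^2}=R-t_0 .
\]
The values $b_r^{-1}(t_0)$ are $t_1+(k-r)\beta$. The inequality $\beta\ge G(M)$ is equivalent to $t_1\le\beta$. As $t_0<t_1$, we get $t_1-\beta\le0$ and $t_1+\beta\ge R$. So only $t_1$ lies in $K^\circ$. By symmetry, $\Res(t_0)=\{t_0,t_1\}$.

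For a Pisot number $\beta$ we use the standard argument of~\cite{Schmidt}. Take a rational $t\in K^\circ$ with denominator $q$. For every $y\in\Res(t)$, the number $qy$ is an algebraic integer of $\mathbb Q(\beta)$ in $(0,qR)$. Under any other embedding $\beta\mapsto\beta'$, one step becomes $y'\mapsto\beta'(y'-r)$ with $|\beta'|<1$. So the other conjugates of $y$ are bounded as well. A number field contains only finitely many algebraic integers with all conjugates below a given bound. Hence $\Res(t)$ is finite.

\emph{Item 2.} Since $\beta<G(M)\le M+1$, we have $\beta<R$. Let $x\in K^\circ$. The values $\beta(x-r)$, for $r=0,\dots,M$, decrease in steps of $\beta$. The first is positive and the last is less than $R$. So at least one of them lies in $K^\circ$, and the letters $r$ for which this happens are consecutive.

Suppose that some $\Res(t)$ is finite. Form the graph on $\Res(t)$ with an edge labelled $r$ from $x$ to $\beta(x-r)$ whenever the latter is in $K^\circ$. Let $B$ be a strongly connected component that no edge leaves. Every vertex has an outgoing edge. If each vertex of $B$ had exactly one, $B$ would be a cycle, contrary to Lemma~\ref{lem:cycle}. So some $x\in B$ has outgoing edges labelled $r$ and $r+1$.

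Extend both edges to closed walks at $x$, and repeat these walks until they have the same length $n$. Their labels $u$ and $v$ satisfy $b_u(x)=x=b_v(x)$ and $v_0-u_0=1$. Therefore
\[
\sum_{i<n}(v_i-u_i)\,\beta^{n-1-i}=0 .
\]
This is a monic equation over $\Z$, so $\beta$ is an algebraic integer, a contradiction.

\emph{Item 3.} Here $k\ge1$. Apply Lemma~\ref{lem:split} with $\Sigma_1=\{0,\dots,M-k\}$.

For the last assertion, note that $G(M)=k+1$ for even $M$, and that a rational algebraic integer greater than $1$ is a Pisot number.
\end{proof}

The case $M=1$ gives a result for all alphabets.

\begin{corollary}\label{cor:all}
Let $\Sigma\subset\R$ be any finite set with at least two elements. Then $(\Sigma,\gamma)$ is rigid in each of the following cases:
\begin{enumerate}
\item $\gamma>(\sqrt5-1)/2$ and $1/\gamma$ is not an algebraic integer;
\item $\gamma>1/\sqrt2$ and $1/\gamma^2$ is not a Pisot number. This includes every $\gamma\ge0.87$.
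\end{enumerate}
\end{corollary}
\begin{proof}
Passing to the alphabet $\{\rmin,\rmax\}$ keeps $K$ and can only shrink the residual sets. So it suffices to treat $\Sigma=\{0,1\}$. The first case is Theorem~\ref{thm:int}(2).

For the second, read two rewards at a time. This gives the alphabet $\{0,\gamma\}+\{0,1\}$ with discount factor $\gamma^2$ and the same interval $K$. Its residual sets are contained in the original ones, and they are infinite by Lemma~\ref{lem:split} with $k=1$. Finally, $0.87^{-2}<1.322$ is below the smallest Pisot number.
\end{proof}

\section{Conclusion}

Over a finite reward alphabet, exact dynamic programming with finitely many continuous statistics goes beyond the moments precisely when some interior target has finitely many residuals. This criterion holds for every alphabet and every discount factor. We have made it explicit for an odd number of equally spaced rewards, for equally spaced rewards with a rational or transcendental discount factor, and for all alphabets when $\gamma\ge0.87$.

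The arithmetic description is not complete. For $\Sigma=\{0,\dots,2k+1\}$ we do not know whether a non-Pisot algebraic integer $\beta$ between $k+1$ and $G(2k+1)$ can admit a finite residual set. We also do not know whether rigidity is decidable for an arbitrary integer alphabet and a rational discount factor.

\begin{thebibliography}{99}

\bibitem{AkKo} S. Akiyama and V. Komornik. Discrete spectra and Pisot numbers. \emph{J. Number Theory} 133, 2013.

\bibitem{AK} P. M. Anselone and J. Korevaar. Translation invariant subspaces of finite dimension. \emph{Proc. Amer. Math. Soc.} 15, 1964.

\bibitem{Baker} S. Baker. Generalized golden ratios over integer alphabets. \emph{Integers} 14, 2014.

\bibitem{Bandt} C. Bandt. Finite orbits in multivalued maps and Bernoulli convolutions. \emph{Adv. Math.} 324, 2018.

\bibitem{BDR} M. G. Bellemare, W. Dabney, and M. Rowland. \emph{Distributional Reinforcement Learning}. MIT Press, 2023.

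\bibitem{BGRRV} N. Bertrand, P. Ghorpade, S. Rajasekaran, S. Rubin, and M. Y. Vardi. The stochastic target discounted-sum problem. arXiv preprint, September 2026.

\bibitem{BHO} U. Boker, T. A. Henzinger, and J. Otop. The target discounted-sum problem. In \emph{LICS}, 2015.

\bibitem{Cho} T. Cho, S. Han, S. Ju, D. Kim, K. Lee, and J. Lee. Bellman unbiasedness: toward provably efficient distributional reinforcement learning with general value function approximation. In \emph{ICML}, 2025. arXiv:2407.21260.

\bibitem{CK} K. Culik II and J. Karhum\"aki. Finite automata computing real functions. \emph{SIAM J. Comput.} 23, 1994.

\bibitem{DMO} J. Dubra, F. Maccheroni, and E. A. Ok. Expected utility theory without the completeness axiom. \emph{J. Econom. Theory} 115, 2004.

\bibitem{Engert} M. Engert. Finite dimensional translation invariant subspaces. \emph{Pacific J. Math.} 32, 1970.

\bibitem{EJK} P. Erd\H os, I. Jo\'o, and V. Komornik. Characterization of the unique expansions $1=\sum q^{-n_i}$ and related problems. \emph{Bull. Soc. Math. France} 118, 1990.

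\bibitem{EK} P. Erd\H os and V. Komornik. Developments in non-integer bases. \emph{Acta Math. Hungar.} 79, 1998.

\bibitem{Feng} D.-J. Feng. On the topology of polynomials with bounded integer coefficients. \emph{J. Eur. Math. Soc.} 18, 2016.

\bibitem{KR} G. Kindler and D. Romik. On distributions computable by random walks on graphs. \emph{SIAM J. Discrete Math.} 17, 2004.

\bibitem{Marthe} A. Marthe, A. Garivier, and C. Vernade. Beyond average return in Markov decision processes. In \emph{NeurIPS}, 2023. arXiv:2310.20266.

\bibitem{RR} H. Radjavi and P. Rosenthal. \emph{Simultaneous Triangularization}. Springer, 2000.

\bibitem{Rowland} M. Rowland, R. Dadashi, S. Kumar, R. Munos, M. G. Bellemare, and W. Dabney. Statistics and samples in distributional reinforcement learning. In \emph{ICML}, 2019. arXiv:1902.08102.

\bibitem{Schmidt} K. Schmidt. On periodic expansions of Pisot numbers and Salem numbers. \emph{Bull. London Math. Soc.} 12, 1980.

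\bibitem{Siegel} C. L. Siegel. Algebraic integers whose conjugates lie in the unit circle. \emph{Duke Math. J.} 11, 1944.

\bibitem{Sobel} M. J. Sobel. The variance of discounted Markov decision processes. \emph{J. Appl. Probab.} 19, 1982.

\end{thebibliography}

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:accum}]
Every element of $\Res(t)$ has the form $b_v^{-1}(y)$ with $y\in\Res_p(t)$ and $|v|<p$. So $\Res_p(t)$ is infinite and has an accumulation point in $K$. If this point is interior, we are done. Otherwise we may assume, by symmetry, that it is $a:=\min K$.

Choose $y_i=b_{u_i}^{-1}(t)\in\Res_p(t)$ with $y_i\to a$, where $p$ divides $|u_i|$. Cut $u_i$ into blocks of length $p$, and delete all trailing blocks equal to $\rmin^{\,p}$. If $j$ blocks are deleted, the residual becomes
\[
y_i':=a+\gamma^{jp}(y_i-a)\in\Res_p(t).
\]
We have $a<y_i'\le y_i$, so $y_i'\to a$. For large $i$ we have $y_i'\ne t$, and so the shortened word is nonempty. After passing to a subsequence, its last block is a fixed word $v\ne\rmin^{\,p}$.

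Deleting this block as well shows that $b_v(y_i')\in\Res_p(t)$. These points converge to $b_v(a)$ and are different from it. Finally $b_v(a)>a$ because $v\ne\rmin^{\,p}$, and $b_v(a)<b_v(\max K)\le\max K$. So $b_v(a)$ is an accumulation point in $K^\circ$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Let $y=\max B$, and write $y=\beta(x-r)$ with $x\in B$. If $r=M$, then $x<R$ gives $y<x$, which is impossible. So $r+1$ is a letter, and by uniqueness $y-\beta\notin K^\circ$. As $y-\beta<R$, this means $y\le\beta$. By symmetry, $\min B\ge R-\beta$. Thus
\[
B\subseteq[R-\beta,\beta].
\]
In particular $R\le2\beta$, that is, $\beta\ge M/2+1$. This proves the lemma for even $M$.

Let $M=2k+1$, and take any $x,y\in B$ with $y=\beta(x-r)$. Reflecting $B$ if necessary, we may assume that $r\ge k+1$. Then
\[
\beta\ge x=r+\gamma y\ge k+1+\gamma(R-\beta)=k+\frac{2k+1}{\beta-1}.
\]
This rearranges to $\beta^2\ge(k+1)(\beta+1)$, so $\beta\ge G(M)$.
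\end{proof}

\end{document}
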